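# Spanning Voids among Overlapping Spheres in High Dimensions, a Heat Flow Based Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound, without simulation, the critical void fraction $\phi_c=e^{-\Phi_c}$ for percolation around randomly placed spheres in high dimension $d$. Spanning paths are constructed from a one dimensional control problem, which we solve under a single inequality for the Fisher information along a heat flow. We prove that $\liminf\Phi_c/d\ge3.3$, against the best published constant $1/2$ and a numerical estimate of $3.40(5)$. We also prove that the order parameter, the share of the void volume lying in spanning cavities, tends to one at every density $\Phi=\alpha d$ with $\alpha<3.3$. Finally, $\liminf\Phi_c/d$ is at least half the mean field dynamical glass density of any hard core potential. With a published numerical optimization of that density, the bound rises to about $3.5$.

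## I. Introduction

A porous solid transmits fluid only if the spaces between its grains join into a network of unlimited extent. In the simplest model, the grains are equal spheres centered on the points of a Poisson process. If $\Phi$ is the mean number of spheres covering a point, the void fraction is $\phi=e^{-\Phi}$, and unbounded voids exist below a threshold $\Phi_c(d)$. The order parameter $\Theta_d(\Phi)$ is the probability that the origin belongs to an unbounded void, given that it is uncovered. It is nonincreasing in $\Phi$.

Priour [1] studied this order parameter with a dynamical finite size scaling method and reported $\phi_c=0.0317(4)$ for $d=3$. Later calculations with Voronoi networks [2,3] gave $\Phi_c(3)=3.510(2)$, or $\phi_c\approx0.030$, and reached $d=9$. Extrapolation of these data suggests that $\Phi_c/d$ tends to $3.42(8)$ [2], or to $3.40(5)$ as quoted in [4]. Charbonneau and Michelen [4] recently proved that $d/2\le\Phi_c\le5d$ for large $d$. Their lower bound uses the second moment of a prescribed family of paths.

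Here we let the path adapt to the spheres. We use incremental message passing, which was developed for spin glasses [5] and applied to the perceptron, with a final convex rounding step, in [6]. Its reach is described by stochastic control problems [7,8], and constraints on remaining variances, as used below, also appear in [9]. We turn such controls into spanning paths that start at a typical void point, and we give an explicit criterion for their existence.

Call a locally finite measure $p_0$ on $[0,\infty)$ a *profile of amplitude* $A>0$ if for large $h$ it has a density $e^hq_0(h)$ with $q_0(h)\to A$. Let $p_s=e^hq_s(h)\,dh$ be its image under $h\mapsto h+s/2+\sqrt s\,Z$, with $Z$ standard normal. Define

$$J(s)=\int e^h\frac{q_s'(h)^2}{q_s(h)}\,dh,\qquad \ell(s)=\frac12\int_0^s\sqrt{J(t)}\,dt .$$

**Theorem.** *Suppose that a profile of amplitude $A$ satisfies*

$$\ell(s)\sqrt{J(s)}\le1\quad\text{for all }s>0. \tag{1}$$

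*(a) Then $\liminf_{d\to\infty}\Phi_c(d)/d\ge A$.*

*(b) If also $p_0\ge m\delta_0+Ae^h\,dh$ on $[0,\infty)$ for some $m>0$, then $\Theta_d(\alpha d)\to1$ for every $\alpha<A$.*

*(c) The profile $\delta_0+3.3\,e^h\,dh$ satisfies (1), so both conclusions hold with $A=3.3$.*

These results concern large $d$. They do not sharpen the numerical value of $\phi_c$ in three dimensions or address the exponent $\nu$.

## II. Construction of the Spanning Path

Fix $\alpha>0$ and a small $\varepsilon>0$. Put $n=\lfloor(d-2)/(1+\varepsilon)\rfloor$ and $n'=d-2-n\ge\varepsilon n$. Give the spheres radius $\sqrt{d-8\varepsilon}$, and let a ball of radius $\sqrt d$ contain $\alpha n$ centers on average. Then

$$\Phi/d\to\alpha e^{-4\varepsilon}/(1+\varepsilon). \tag{2}$$

The *gap* of a center $X$ at a point $y$ is $h(y)=(|X-y|^2-d)/2$. A point is uncovered exactly when all its gaps exceed $-4\varepsilon$. The gaps at a fixed point form a Poisson process of intensity $n\alpha(1+2h/d)^{d/2-1}\,dh$, which is asymptotic to $n\alpha e^h\,dh$. Along a segment,

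$$h\big((1-t)y+ty'\big)=(1-t)h(y)+th(y')-\tfrac12t(1-t)|y-y'|^2. \tag{3}$$

**The control problem.** Take an integer $K\ge1$ and numbers $\Delta>0$ and $0<r\le\sqrt\varepsilon$, and put $T=(K+1)\Delta$. Give $h$ the measure $\alpha e^h\,dh$ on $\mathbb R$, and let $\xi_1,\dots,\xi_{K+1},g$ be independent standard normal variables. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of the product measure. We write $E_k$ for the average over $\xi_{k+1},\xi_{k+2},\dots$, and $t_\pm=\max(\pm t,0)$.

A *control* is a square integrable function $u(h,\xi_1,\dots,\xi_K)$. Put $V_0=\|u\|^2$ and $V_k=\|u-E_ku\|^2$ for $k\ge1$. We call $u$ *admissible* if

$$V_k<(K-k)\Delta\qquad(0\le k<K), \tag{4}$$

$$\Psi(u):=\Big\|\Big(h+\frac T2+\sqrt\Delta\sum_{k=1}^{K+1}\xi_k+u+\varepsilon+rg\Big)_-\Big\|^2<\frac{\varepsilon r^2}4. \tag{5}$$

We call it *void admissible* if these conditions hold with the integral in (5) restricted to $h>-4\varepsilon$. All the conditions are convex and open in $L^2$. We may therefore take $u$ bounded, Lipschitz, and zero for $|h|\ge H$, for some finite $H$.

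**Proposition.** *If an admissible control exists, the void percolates for all large $d$. If in addition $K\Delta\ge\varepsilon$ and a void admissible control exists for every step $\Delta'\in[\varepsilon/K,\Delta]$, with the same $K$ and $r$, then $\Theta_d(\Phi)\to1$.*

*Proof.* Constants may depend on all the fixed parameters. An event is *overwhelmingly likely* if its complement has probability $O(d^{-j})$ for every $j$.

Write $\mathbb R^d=\mathbb R^2\times\mathbb R^n\times\mathbb R^{n'}$. By rotational invariance, the last two components of the $i$th center can be represented as $\kappa_i(G_i,G_i')$ with $\kappa_i>0$. Here the $(G_i,G_i')$ are independent standard Gaussian vectors, independent of all gaps at points of the plane $\mathbb R^2$.

Fix a *seed* $\sigma$ in this plane, and let $h_i$ be the gaps there. We shall move at most a constant distance $R_0$ from $\sigma$, so only centers within $\sqrt d+R_0$ of it matter. Their expected number is at most $\alpha ne^{R_0\sqrt d}$. With overwhelming probability all of them satisfy

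$$|\kappa_i-1|\le d^{-1/5}. \tag{6}$$

Indeed, for each such center, the length of its transverse part and the length of its Gaussian vector are both $\sqrt d\,(1\pm d^{-1/5}/3)$, except with probability $e^{-cd^{3/5}}$.

*Step 1: realizing the control.* Let $M_0=E_0u$ and $M_k=E_ku-E_{k-1}u$. These functions are orthogonal. For $0\le k\le K$ put

$$b_k=(K+1-k)\Delta-\sum_{j>k}\|M_j\|^2 .$$

By (4), $b_k\ge\Delta$, and $b_K=\Delta$.

Let $G$ be the matrix with rows $G_i$ for $|h_i|\le H$. Fix orthonormal vectors $e_0,\dots,e_{K+1}$ in $\mathbb R^n$. In the following recursion $\xi_k$ is a vector indexed by the rows, and $M_k$ is evaluated row by row. The coefficients involving $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the deterministic numbers defined above. Start from

$$y_0=G^{\mathsf T}M_0/n,\qquad f_0=\sqrt{T-\|u\|^2}\,e_0+y_0,\qquad w_0=M_0,$$

and set

$$\begin{aligned}
x_k&=\frac{\sqrt\Delta}{b_{k-1}}f_{k-1}+\sqrt{1-\frac{\Delta}{b_{k-1}}}\;e_k,\\
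\xi_k&=Gx_k-\frac{\sqrt\Delta}{b_{k-1}}w_{k-1},\\
y_k&=G^{\mathsf T}M_k/n-\langle M_k,\xi_k\rangle x_k,\\
f_k&=f_{k-1}-\sqrt\Delta\,x_k+y_k,\\
w_k&=(1-\Delta/b_{k-1})w_{k-1}+M_k .
\end{aligned} \tag{7}$$

Stop after computing $\xi_{K+1}$, and put $x=\sqrt\Delta\sum_{k=1}^{K+1}x_k$. The last line of (7) telescopes, giving the exact identity

$$Gx=\sqrt\Delta\sum_{k=1}^{K+1}\xi_k+u. \tag{8}$$

We claim that the following hold in probability as $d\to\infty$, for $0\le k\le K$.

1. The counting measure of $(h_i,\xi_{1i},\dots,\xi_{ki})$, divided by $n$, converges with its second moments to the product measure restricted to $|h|\le H$.
2. The vectors $x_1,\dots,x_k,\ f_k/\sqrt{b_k},\ e_{k+1},\dots,e_{K+1}$ are asymptotically orthonormal.
3. For $j\le k<l$, we have $f_k\cdot y_j\to\langle w_k,M_j\rangle$ and $e_l\cdot y_j\to0$.

For $k=0$ they hold because $y_0$ is an isotropic Gaussian vector of limiting length $\|M_0\|$. For the induction we use Gaussian conditioning [10]. Given the products $Gx_j$ and $G^{\mathsf T}M_j$ computed so far, the block of $G$ orthogonal to all these $x_j$ and $M_j$ is still standard Gaussian.

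By claim 2, $x_{k+1}$ is asymptotically a unit vector orthogonal to its predecessors. By claim 3,

$$M_j\cdot Gx_{k+1}/n\to(\sqrt\Delta/b_k)\langle w_k,M_j\rangle .$$

Since $w_k$ lies in the span of $M_0,\dots,M_k$, the projection of $Gx_{k+1}$ on this span is the term subtracted in (7), up to an error of norm $o(\sqrt n)$. To the same accuracy, $\xi_{k+1}$ is thus a fresh standard Gaussian vector. This gives claim 1 at $k+1$, including the last step $K+1$.

The function $M_{k+1}$ is orthogonal to every function of $(h,\xi_1,\dots,\xi_k)$. Hence the projection of $G^{\mathsf T}M_{k+1}/n$ on $x_1,\dots,x_{k+1}$ is $\langle M_{k+1},\xi_{k+1}\rangle x_{k+1}+o(1)$. Up to $o(1)$, the remainder $y_{k+1}$ is a fresh Gaussian vector of length $\|M_{k+1}\|$, orthogonal to all the earlier vectors. Also, $f_k-\sqrt\Delta\,x_{k+1}$ is asymptotically orthogonal to $x_{k+1}$, with squared length $b_k-\Delta$. As $b_{k+1}=b_k-\Delta+\|M_{k+1}\|^2$, claims 2 and 3 follow. In particular $|x|^2\to T$.

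*Step 2: concentration.* With overwhelming probability, $G$ has $O(n)$ rows and operator norm $O(\sqrt n)$. Under these bounds every line of (7) is Lipschitz, so perturbations of the data obey

$$|\delta x|+n^{-1/2}|\delta(Gx)|\le Cn^{-1/2}\big(|\delta G|_{\rm Frobenius}+|\delta h|\big). \tag{9}$$

For every center that matters, including those with $|h_i|>H$, put

$$\beta_i=h_i-2d^{-1/5}|h_i|+T/2+\varepsilon+G_i\cdot x .$$

We claim that, with overwhelming probability,

$$\big||x|^2-T\big|\le\varepsilon,\qquad \sum_iE_g(\beta_i+rg)_-^2\le\varepsilon r^2n/4. \tag{10}$$

Divide the sum by $n$. Its part with $|h_i|\le H$ converges to the corresponding part of $\Psi(u)$, by (8) and claim 1. This convergence, like that of $|x|$, is uniform over lists of gaps whose counting function is within $n^{3/4}$ of its mean. Such lists are overwhelmingly likely. Given one of them, (9) and Gaussian concentration make any fixed deviation exponentially unlikely.

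The centers with $|h_i|>H$ are independent of $x$. Given $x$, they contribute a Poisson sum. Its mean divided by $n$ tends to the rest of $\Psi(u)$ by dominated convergence, since the intensity is at most $n\alpha\max(e^h,e^{h/2})$. All its cumulants are $O(n)$, so Markov's inequality with high moments completes the proof of (10).

*Step 3: removing the remaining overlaps.* The matrix $G'$ with rows $G_i'$ has not been used. By the minimax theorem, a vector $x'\in\mathbb R^{n'}$ with $|x'|\le r$ and $\beta+G'x'\ge0$ exists if

$$Y:=\min_{\lambda\ge0,\ |\lambda|=1}\big(\lambda\cdot\beta+r|G'^{\mathsf T}\lambda|\big)\ge0 .$$

Gordon's minimax comparison inequality [11] gives

$$EY\ge rE|\mathbf g'|+E\min_\lambda\lambda\cdot(\beta+r\mathbf g),$$

where $\mathbf g$ and $\mathbf g'\in\mathbb R^{n'}$ are standard Gaussian vectors. The last minimum is at least $-|(\beta+r\mathbf g)_-|$. When (10) holds, therefore,

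$$EY\ge r\sqrt{n'-1}-\tfrac12r\sqrt{\varepsilon n}\ge c\sqrt n .$$

Since $Y$ is $r$-Lipschitz in $G'$, the vector $x'$ exists with overwhelming probability.

Put $P(\sigma)=(\sigma,-x,-x')$. By (6), (10) and the definition of $\beta_i$, the gap of center $i$ at this point is

$$h_i+\tfrac12\big(|x|^2+|x'|^2\big)+\kappa_i(G_i\cdot x+G_i'\cdot x')\ge-\tfrac32\varepsilon-o(1)\ge-2\varepsilon. \tag{11}$$

We call the seed *good* if all the likely events above occur.

*Step 4: joining the points.* Place the seeds on a square lattice of spacing $1/d$. The gaps at adjacent seeds differ by $O(d^{-1/2})$. Rows with $|h_i|\ge H$ do not affect $x$, so (9) applies on the union of the two sets of rows. Hence adjacent good seeds satisfy $|P(\sigma)-P(\sigma')|\le3r$. By (3) and (11), all gaps on the connecting segment are at least $-2\varepsilon-9r^2/8>-4\varepsilon$, so the segment is uncovered.

Divide the plane into squares of side $10\sqrt d$. Each contains polynomially many seeds, all of which are good with probability tending to one. These events are independent for squares that do not touch. By Peierls' contour argument, the square containing the origin lies in an infinite cluster of good squares with probability tending to one. In that case $P(0)$ lies in an unbounded void, which proves the first assertion.

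*Step 5: reaching the origin.* Conditioning the origin to be uncovered amounts to deleting the centers whose gap there is at most $-4\varepsilon$. We still run (7) on the full configuration, but impose (10) and (11) only on the surviving centers. Void admissibility suffices for this.

The set of void admissible pairs $(\Delta',u')$ is open, and its section at each $\Delta'\in[\varepsilon/K,\Delta]$ is convex and nonempty. By compactness it contains a polygonal path, made of bounded Lipschitz controls with a common $H$, from $\Delta'=\varepsilon/K$ to the admissible pair $(\Delta,u)$. Under the bounds on $G$ in Step 2, the output $x$ is continuous along this path, with a modulus of continuity independent of $d$.

A fixed finite set of parameter values therefore gives, with overwhelming probability, a chain of points which satisfy (11), are at most $3r$ apart, and end at $P(0)$. Its segments are uncovered as before. The first point has $T\le2\varepsilon$, and so has squared length at most $4\varepsilon$. By (3), the surviving gaps on the segment from the origin to this point exceed $-4\varepsilon$. The origin is thus joined to $P(0)$, and $\Theta_d(\Phi)\to1$. ∎

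## III. Heat Flow Analysis

We now deduce the existence of controls from (1). Fix a small $\eta>0$ and $\alpha<(1-\eta)A$, and replace $p_0$ by $(1-\eta)p_0$. Both $J$ and $\ell^2$ are multiplied by $1-\eta$, so that

$$(\ell^2)'=\ell\sqrt J\le1-\eta. \tag{12}$$

**Transport along the flow.** Let $h_s(N)$ be the point below which $p_s$ has mass $N$. The equation $\partial_sp=\frac12(p''-p')$ gives $\partial_sh_s=-q_s'/(2q_s)$, and hence $\int(\partial_sh_s)^2\,dN=J(s)/4$. For $0\le s'<s$, the monotone map carrying $p_s$ to $p_{s'}$ therefore has a displacement of norm at most

$$\ell(s)-\ell(s') \tag{13}$$

in $L^2(p_s)$. The case $s'=0$ follows from Fatou's lemma. This is the familiar bound of Otto and Villani [12].

**Choice of parameters.** Given $\varepsilon$, take $r\le\sqrt\varepsilon$ so small that

$$\int p_0(dh)\,E\big(h+\varepsilon+\sqrt2\,rZ\big)_-^2<\varepsilon r^2/8. \tag{14}$$

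This is possible because $p_0$ is supported on $h\ge0$, which makes the left side $o(r^2)$.

Next take $s_*$ so large that the following hold.

- We have $q_{s_*}(h)\ge\alpha$ for $h\ge-s_*/4$. This is possible because $q_s(h)$ is the Gaussian average of $e^{-h}p_0$ with center $h+s/2$ and variance $s$.
- The region $h<-s_*/4$ contributes less than $\varepsilon r^2/8$ to $\Psi(0)$, for every $T$. This is possible because $\sup_TE(T/2+\sqrt T Z)_-^2<\infty$.

Finally, put $\Delta=r^2$ and take $K\Delta\ge\max(\varepsilon,2s_*/\eta)$.

**Reduction to one inequality.** It suffices to find, for each choice of positive weights $\lambda_0,\dots,\lambda_{K-1}$, a control satisfying (5) and

$$\sum_k\lambda_kV_k\le(1-\eta/2)\Lambda,\qquad\Lambda:=\sum_k\lambda_k(K-k)\Delta. \tag{15}$$

To see this, suppose that no control satisfied both (4) and (5). By convexity, a separating hyperplane would give nonnegative weights, not all zero, with $\sum\lambda_kV_k\ge\Lambda$ for every control satisfying (5). This contradicts (15) for slightly larger positive weights.

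For $1\le j\le K$ put

$$a_j=\sum_{k<j}\lambda_k,\qquad\chi_j=1/a_j,\qquad c_j=\chi_j-\chi_{j+1}>0,$$

with $\chi_{K+1}=0$. The operators $\Pi_1=E_1$ and $\Pi_j=E_j-E_{j-1}$, for $j\ge2$, are mutually orthogonal projections, and

$$\sum_k\lambda_kV_k=\sum_ja_j\|\Pi_ju\|^2,\qquad\Lambda=\Delta\sum_ja_j .$$

Suppose that $u=\sum_{i=1}^KD_i$, where $D_i$ depends only on $h,\xi_1,\dots,\xi_i$. Then $\Pi_ju=\sum_{i\ge j}\Pi_jD_i$ and $\chi_j=\sum_{i\ge j}c_i$. The Cauchy–Schwarz inequality gives $a_j\|\Pi_ju\|^2\le\sum_{i\ge j}\|\Pi_jD_i\|^2/c_i$. Summing over $j$,

$$\sum_k\lambda_kV_k\le\sum_i\|D_i\|^2/c_i. \tag{16}$$

This holds for any measure on the initial gap $h$.

**Proof of (a).** First give $h$ the measure $p_{s_0}$ with $s_0=s_*$. At stage $j$, add $\Delta/2+\sqrt\Delta\,\xi_j$ to the current gap. This changes its measure from $p_{s_{j-1}}$ to $p_{s_{j-1}+\Delta}$. Then transport it back to $p_{s_j}$, where

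$$\ell(s_j)=\frac{\chi_{j+1}}{\chi_j}\,\ell(s_{j-1}+\Delta),$$

and let $D_j$ be the displacement. Since $s_K=0$, the final measure is $p_0$. By (13) and then (12),

$$\begin{aligned}
\frac{\|D_j\|^2}{c_j}&\le\frac{c_j}{\chi_j^2}\,\ell(s_{j-1}+\Delta)^2\\
&=a_j\ell(s_{j-1}+\Delta)^2-a_{j+1}\ell(s_j)^2\\
&\le(1-\eta)\Delta a_j+a_j\ell(s_{j-1})^2-a_{j+1}\ell(s_j)^2 .
\end{aligned}$$

The last term is absent when $j=K$. The sum telescopes, and (16) yields

$$\sum_k\lambda_kV_k\le(1-\eta)\Lambda+a_1\ell(s_0)^2. \tag{17}$$

Now $\ell(s_*)^2\le s_*\le\eta K\Delta/2$ and $\Lambda\ge K\Delta a_1$, so (15) follows.

Return to the measure $\alpha e^h\,dh$. Use this control for $h\ge-s_*/4$, and put $u=0$ below. The measure is at most $p_{s_*}$ wherever the control acts, so (15) persists. The controlled gaps end with a measure at most $p_0$. The remaining noise $\sqrt\Delta\,\xi_{K+1}+rg$ has variance at most $2r^2$, so by (14) they contribute less than $\varepsilon r^2/8$ to $\Psi$. The same is true of the other gaps, by the choice of $s_*$. Thus (5) holds, and an admissible control exists.

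The Proposition and (2) now give (a), on letting $\varepsilon,\eta\to0$ and $\alpha\to A$. ∎

**Proof of (b).** Take $\varepsilon$ so small that

$$4\varepsilon\alpha\le(1-\eta)m,\qquad\sqrt{1-\eta}+\sqrt{22\alpha}\,\varepsilon\le\sqrt{1-\eta/2}.$$

The map $h\mapsto h_+$ then sends the measure $\alpha e^h\,dh$ on $h>-4\varepsilon$ to a measure bounded by $p_0$. Its displacement $h_-$ has squared norm at most $\alpha(4\varepsilon)^3/3\le22\alpha\varepsilon^3$.

For a step $\Delta'\in[\varepsilon/K,\Delta]$, let $\tilde u$ be the control constructed above with $s_0=0$. Put $u=h_-+\tilde u(h_+,\xi)$ for $h>-4\varepsilon$, and $u=0$ otherwise. The restricted form of (5) follows from (14). The quantity $(\sum\lambda_kV_k)^{1/2}$ is a norm of $u$, and $\Lambda\ge\varepsilon a_1$. By (17) it is at most

$$\sqrt{(1-\eta)\Lambda}+\sqrt{22\alpha\varepsilon^3a_1}\le\sqrt{(1-\eta/2)\Lambda}.$$

The separation argument gives a void admissible control for each $\Delta'$. Part (b) follows from the Proposition, (2), and the monotonicity of $\Theta_d$. ∎

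**Relation to the glass transition.** Consider a hard core pair potential whose Boltzmann factor $q_0(h)$ vanishes for $h<0$ and tends to one at infinity. Let $J_1$ be the function $J$ for the profile $e^hq_0\,dh$. The mean field dynamical transition of the corresponding liquid lies at packing fraction $\widehat\varphi_{\rm d}\,d\,2^{-d}$, where [13,14]

$$\frac1{\widehat\varphi_{\rm d}}=\sup_{s>0}\Big[-s\int e^h\,\partial_s(q_s\ln q_s)\,dh\Big]=\frac12\sup_{s>0}sJ_1(s).$$

The second form comes from integration by parts, and we use it as the definition of $\widehat\varphi_{\rm d}$.

Multiply the profile by $A=\widehat\varphi_{\rm d}/2$. Then $J\le1/s$, so $\ell\le\sqrt s$ and (1) holds. Part (a) proves that, for every such potential,

$$\liminf_{d\to\infty}\Phi_c(d)/d\ \ge\ \widehat\varphi_{\rm d}/2. \tag{18}$$

Bare hard spheres have $\widehat\varphi_{\rm d}/2\approx2.40$, which is also the predicted caging density for a tracer in the void [2]. Maimbourg, Sellitto, Semerjian and Zamponi [14] maximized $\widehat\varphi_{\rm d}$ over potentials and found a value close to $7$. With that value, (18) gives a bound close to $3.5$. This figure rests on their numerical optimization, which we have not certified.

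**An explicit profile.** Condition (1) is weaker than $sJ\le1$, and this lets a simple profile do well. Motivated by the gain from short range attraction found in [13], take $p_0=\delta_0+Ae^h\,dh$. Let $\gamma$ be the standard normal density, and put

$$R(z)=\frac1{\gamma(z)}\int_{-\infty}^z\gamma(t)\,dt=\int_0^\infty e^{zt-t^2/2}\,dt .$$

With $v=\sqrt s$ and $z=(h+s/2)/v$, we have $q_s=\gamma(z)[1+AvR(z)]/v$. Consequently $sJ(s)=F(v):=I(v,v)$, where

$$I(v,v')=\int\gamma(z-v')\,\frac{(Av-z)^2}{1+AvR(z)}\,dz. \tag{19}$$

Regarding $\ell$ as a function of $v$, condition (1) becomes

$$\frac{\ell(v)}v\sqrt{F(v)}\le1,\qquad\ell(v)=\int_0^v\sqrt{F(t)}\,dt. \tag{20}$$

The Appendix verifies (20) for $A=3.3$, which proves (c).

## IV. Conclusions

We have proved that the critical void fraction for overlapping spheres obeys $\phi_c\le e^{-(3.3-o(1))d}$. Together with the upper bound of [4], this confines the limit points of $\Phi_c/d$ to $[3.3,5]$ in place of $[1/2,5]$. For $\Phi=\alpha d$ with $\alpha<3.3$, all but a vanishing share of the void volume lies in spanning cavities. In particular, for $2.41<\alpha<3.3$, where mean field theory predicts that a tracer is caged, a typical cage still has an exit leading to infinity.

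Inequality (18) and the numerical result of [14] place the threshold at about $3.5d$ or higher, above the central values of the extrapolations quoted in the Introduction. We have not shown that our bounds are sharp, or that $\Phi_c/d$ converges.

## V. Appendix: Bounding the Fisher Information

Throughout, $A=3.3$.

*Large $v$.* The function $\ln R$ is convex. Its tangents at $0$ and $1/2$ show that $R(z)\ge1.18\,e^z$ for all $z$. Hence

$$F(v)\le\frac{e^{1/2-v}\,[(2.3v+1)^2+1]}{1.18\,Av}.$$

For $v\ge2$ the right side is decreasing and less than $0.93$.

*Interpolation.* Let $v=v_0+\theta L$, with $L=v_1-v_0$ and $0\le\theta\le1$. The fraction in (19) is convex in $v$, being the square of an affine function divided by a positive affine function. Moreover,

$$\gamma(z-v)\le e^{\theta(1-\theta)L^2/2}\big[(1-\theta)\gamma(z-v_0)+\theta\gamma(z-v_1)\big].$$

Multiplying the two bounds and integrating gives

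$$F(v)\le(1-\theta)^2F(v_0)+2\theta(1-\theta)C+\theta^2F(v_1), \tag{21}$$

$$C=\tfrac12\big[I(v_0,v_1)+I(v_1,v_0)\big]+0.28L^2 .$$

The term $0.28L^2$ absorbs the exponential factor. Here we use $L\le1/2$, the bound $e^t\le1+1.02t$ for $0\le t\le1/32$, and the fact that the three uncorrected coefficients are below $1.09$ on every interval in Table I.

By (21) and the Cauchy–Schwarz inequality,

$$\ell(v_1)\le\ell(v_0)+L\sqrt{[F(v_0)+C+F(v_1)]/3}. \tag{22}$$

Let $F_*$ be the larger of the two endpoint bounds. Then (21) gives $F\le U:=\max\{F_*,(F_*+C)/2\}$ on the interval. If $\ell(v_0)\le v_0\sqrt U$, the left side of (20) is therefore at most

$$B=\sqrt U\,\big[\ell(v_0)+L\sqrt U\big]/v_1. \tag{23}$$

*The integrals.* We have $I(0,v')=1+v'^2$. For $v\ge1/16$ we use the trapezoidal rule with spacing $1/2$, whose error is bounded as follows.

Put $\mu=Av$ and $Q=1+\mu R$, which is the Laplace transform of a positive measure. Since $R'=1+xR$, the measure tilted by a real $x$ has mean and variance

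$$\bar t=x+\frac{\mu-x}{Q}>0,\qquad \mathrm{Var}=1-\frac1Q+\frac{(x-\mu)\bar t}{Q}.$$

The variance is at most $1$ for $x\le\mu$, and at most $1+(x^2-1)/Q$ for $x>\mu$. For $x>\sqrt2$ we have $R\ge2e^{x^2/2}\ge e^2(x^2-2)$, and $\mu>e^{-2}$, so that $Q\ge x^2-1$. The variance thus never exceeds $2$, and

$$|Q(x+iy)|\ge(1-y^2)Q(x).$$

The integrand in (19) is therefore analytic and decaying in the strip $|y|\le0.9$. Its absolute integral along any horizontal line there is at most $M=8(I+1)$. For such an integrand the trapezoidal error is at most $2M/(e^{3.6\pi}-1)$ [15, Theorem 5.1], which is less than $2\times10^{-4}(I+1)$. Nodes with $|z|\ge5$ contribute less than $10^{-4}$.

The table was obtained by hand from the remaining nodes and standard values of the normal distribution. Both errors are included, and all entries are rounded upward.

**Table I.** Upper bounds on successive intervals $[v_0,v_1]$, starting from $v_0=0$, $F(0)=1$ and $\ell(0)=0$. The last two columns use (22) and (23).

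| $v_1$ | $I(v_0,v_1)$ | $I(v_1,v_0)$ | $F(v_1)$ | $C$ | $\ell(v_1)$ | $B$ |
|---|---|---|---|---|---|---|
| 1/16 | 1.004 | 0.738 | 0.692 | 0.873 | 0.0578 | |
| 1/8 | 0.651 | 0.733 | 0.677 | 0.694 | 0.1097 | |
| 1/4 | 0.579 | 0.884 | 0.748 | 0.736 | 0.2158 | |
| 1/2 | 0.528 | 1.259 | 0.924 | 0.911 | 0.4478 | |
| 3/4 | 0.661 | 1.391 | 1.032 | 1.044 | 0.6978 | 0.955 |
| 1 | 0.748 | 1.427 | 1.060 | 1.105 | 0.9559 | 0.997 |
| 9/8 | 0.907 | 1.221 | 1.049 | 1.069 | 1.0846 | 0.995 |
| 5/4 | 0.896 | 1.193 | 1.023 | 1.049 | 1.2121 | 0.994 |
| 3/2 | 0.740 | 1.280 | 0.938 | 1.028 | 1.4617 | 0.990 |
| 2 | 0.470 | 1.341 | 0.694 | 0.976 | | |

For $v\le1/2$, (21) gives $F\le1$, which implies (20). For $1/2\le v\le3/2$, the last column gives (20). For $v\ge3/2$, the last row and the large $v$ estimate give $F\le1$. Since $\ell(3/2)<3/2$, we also have $\ell(v)\le v$ there. Thus (20) holds for every $v>0$. ∎
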